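\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\def \a{\mathfrak a}
\def \Ad{\operatorname{Ad}}
\def \bs{\backslash}
\def \C{{\mathbb C}}
\def \CG{{\cal G}}
\def \CH{{\cal H}}
\def \CL{{\cal L}}
\def \CS{{\cal S}}
\def \eps{\varepsilon}
\def \Ga{\Gamma}
\def \ga{\gamma}
\def \la{\lambda}
\def \n{\mathfrak n}
\def \om{\omega}
\def \ph{\varphi}
\def \R{{\mathbb R}}
\def \Re{\operatorname{Re}}
\def \SL{\operatorname{SL}}
\def \tr{\operatorname{tr}}
\def \vol{\operatorname{vol}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\pagestyle{myheadings} \markright{TRACE FORMULA FOR ANOSOV SUBGROUPS}

\title{A trace formula for Anosov subgroups\\ of higher rank Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
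\maketitle

{\bf Abstract:}
The resonances of an Anosov subgroup of a semisimple Lie group form a complex hypersurface.
An order estimate for a zeta function in several variables is used to express the Jordan projections of the subgroup exactly, as an integral of exponentials over this hypersurface against an explicit positive measure.
This answers a question of Guedes Bonthonneau, Lefeuvre and Weich.

{\bf MSC primary:} 37C30\\
{\bf secondary:} 11F72, 11M36, 22E40, 37D20

\tableofcontents

\section*{Introduction}

A trace formula equates a sum over closed orbits with a sum over a spectrum.
For a hyperbolic flow, the sum over closed orbits is Guillemin's distribution \cite{Gui} and the spectrum consists of the Pollicott-Ruelle resonances.
For Anosov flows the two sides agree up to a remainder by Jin and Zworski \cite{JZ}, and they agree exactly under a regularity assumption by J\'ez\'equel \cite{Jez}.
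In higher rank, the period of an orbit is replaced by a vector, the Jordan projection.
For cocompact lattices the spectrum is still discrete, and the corresponding identity is the Lefschetz formula of Deitmar \cite{Dei}.

For Anosov subgroups, Guedes Bonthonneau, Lefeuvre and Weich \cite{GLW} have introduced a resonance spectrum and proved the meromorphic continuation of the zeta function.
In higher rank this spectrum is no longer discrete.
They ask in \cite[Section 1.6]{GLW} whether a trace formula holds with the sum over resonances replaced by an integral against a natural measure on the spectrum, and they leave the identification of this measure open.

We solve this problem for torsion-free, non-elementary Anosov subgroups of semisimple groups, relative to any parabolic subgroup.
In the notation of Section \ref{sec1}, the formula reads
$$
\sum_{[\ga]\ne 1}\frac{\ph(\la(\ga_0))}{|\det(1-P_\ga)|}\,\delta(a-\la(\ga))=\int_\CS e^{s(a)}\,d\mu(s).
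$$
Here $\ph$ is a linear form which is positive on the limit cone, and $\mu$ counts the resonances on the complex lines of direction $\ph$ and integrates over the unitary characters of $\ker\ph$.
This measure lives on a real slice of the spectrum $\CS$, and it is the only tempered measure on that slice for which the formula holds.
An average over parallel slices gives a measure with an explicit density with respect to the volume of $\CS$.
The volume itself cannot be used, as it makes the integral diverge.

The main input is a bound for the zeta function in all variables at once.
We obtain it by the method of Ruelle \cite{Rue} and Fried \cite{Fri}, which Pollicott and Sharp \cite{PS} have applied to zeta functions of surface group representations.
The passage from such a bound to a trace formula in one variable by Hadamard's factorization is classical, see for instance \cite{GZ}.
Our proofs do not use the results of \cite{GLW}.

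Section \ref{sec1} fixes the notation and states the three theorems on flows which we take from the literature.
The bound for the zeta function is proved in Section \ref{sec2} and the trace formula in Section \ref{sec3}.
Section \ref{sec4} spells out the case of $\SL_3$.
In Section \ref{sec5} the formula is applied to give a lower bound for the number of resonances.

\section{Anosov subgroups}\label{sec1}

Let $G$ be a connected semisimple linear Lie group.
Let $P=LN$ be a proper parabolic subgroup and $\bar P=L\bar N$ its opposite.
Lie algebras are denoted by German letters.
Write $L=MA$ for the Langlands decomposition and let $H:L\to\a$ be the homomorphism $H(m\exp a)=a$.
Put
$$
r=\dim\a,\qquad n=\dim\n,
$$
and define $\rho\in\a^*$ by $|\det(\Ad(l)\mid\n)|=e^{2\rho(H(l))}$.
The Killing form makes $\a$ and its real dual $\a^*$ euclidean spaces.
All their subspaces carry the induced Lebesgue measure, which for the zero space is the unit mass.

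Let $\kappa$ denote the Cartan projection of $G$.
A finitely generated subgroup $\Ga\subset G$ with word length $|\cdot|$ is called \emph{$P$-Anosov} if there are $c,C>0$ such that
$$
\alpha(\kappa(\ga))\ge c|\ga|-C
$$
for all $\ga\in\Ga$ and all simple restricted roots $\alpha$ which occur in $\n$.
By \cite{KLP} and \cite{BPS}, this agrees with the original definition in \cite{Lab} and \cite{GW}.
Throughout the paper, $\Ga$ is $P$-Anosov, torsion-free, and neither trivial nor cyclic.

The following facts can be found in the papers just quoted.
The group $\Ga$ is word hyperbolic.
So each $\ga\ne 1$ can be written uniquely as $\ga=\ga_0^{m(\ga)}$, where $m(\ga)\ge 1$ and $\ga_0$ is \emph{primitive}, i.e., not a proper power.
There are continuous equivariant maps
$$
\xi:\partial\Ga\to G/P,\qquad \bar\xi:\partial\Ga\to G/\bar P,
$$
such that for $x\ne y$ the pair $(\xi(x),\bar\xi(y))$ lies in the open orbit $G/L$ of $G/P\times G/\bar P$.
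If $\ga^+$ is the attracting fixed point of $\ga\ne1$ in $\partial\Ga$, then $\xi(\ga^+)$ is its unique attracting fixed point in $G/P$.
The element $\ga$ is conjugate in $G$ to an element $l_\ga\in L$ such that all eigenvalues of
$$
D_\ga=\Ad(l_\ga)\mid\bar\n
$$
have absolute value less than one, and $l_\ga$ is unique up to conjugation in $L$.
We set
$$
\la(\ga)=H(l_\ga),\qquad P_\ga=\Ad(l_\ga)\mid\n\oplus\bar\n.
$$
The vector $\la(\ga)$ is the component in $\a$ of the Jordan projection of $\ga$.
As $\n$ is dual to $\bar\n$, we have
\begin{equation}\label{eqdet}
|\det(1-P_\ga)|=e^{2\rho(\la(\ga))}\det(1-D_\ga)^2.
\end{equation}

{\bf Example.}
Let $G=\SL_d(\R)$ and let $P$ be the group of upper triangular matrices.
Then $r=d-1$, and $\la(\ga)$ lists the logarithms of the absolute values of the eigenvalues of $\ga$ in decreasing order.
The image of a Hitchin representation of a closed surface group is $P$-Anosov \cite{Lab}.

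A linear form $\ph\in\a^*$ of norm one is called \emph{admissible} if there is $c>0$ with $\ph(\la(\ga))\ge c|\la(\ga)|$ for all $\ga\ne1$.
In other words, $\ph$ is positive on the limit cone of $\Ga$ away from zero.
Given $\ph$, we write $W\subset\a^*$ for its orthogonal complement, and we use the coordinates
\begin{equation}\label{eqcoord}
s=z+t\ph,\qquad z=x+iy,\qquad x,y\in W,\quad t\in\C
\end{equation}
on the complexification $\a_\C^*$.

We fix a finite dimensional complex representation $\om$ of $\Ga$ and a finite dimensional continuous complex representation $\tau$ of $L$.
Neither has to be unitary.
The \emph{weight} of $\ga\ne 1$ is
$$
w(\ga)=\frac{\tr\om(\ga)\,\tr\tau(l_\ga)}{|\det(1-P_\ga)|}.
$$

For $0\ne\chi\in\a^*$ let $L_\chi$ be the kernel of $\chi\circ H$.
The manifold $G/L_\chi$ carries the flow $\psi^t(gL_\chi)=g\exp(tb)L_\chi$, where $b\in\a$ satisfies $\chi(b)=1$.
Its orbits are the fibres of the projection to $G/L$.
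Let $\tilde K\subset G/L_\chi$ be the preimage of the set of all pairs $(\xi(x),\bar\xi(y))$ with $x\ne y$.
By a \emph{basic set} of a smooth flow we mean a compact, locally maximal, transitive hyperbolic set without fixed points, in which the closed orbits are dense.

\begin{theorem}[Delarue, Monclair, Sanders]\label{thmflow}
The form $\chi$ can be chosen so that the following holds.
There is an open set $\Omega\subset G/L_\chi$ containing $\tilde K$, invariant under $\Ga$ and the flow, on which $\Ga$ acts freely and properly.
The set $K=\Ga\bs\tilde K$ is a basic set of the flow on $\Ga\bs\Omega$.
At each point of $\tilde K$, the projection to $G/P$ maps the unstable space isomorphically onto the tangent space of $G/P$.
\end{theorem}

\begin{proof}
For the stabilizer of a line in $\SL(V)$ this is proved in \cite{DMS1}.
There the unstable and stable spaces project to the tangent spaces of the two factors of ${\mathbb P}(V)\times{\mathbb P}(V^*)$.
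The general case is treated in \cite{DMS2}, and it also follows by restriction.
Indeed, by \cite[Section 4]{GW} there is a representation $V$ of $G$ in which $P$ and $\bar P$ are the stabilizers of a line and of a complementary hyperplane, and in which $\Ga$ is Anosov for the stabilizer of a line.
Let $\chi$ be the weight of $\a$ on the line.
Then $G/L_\chi$ is an invariant submanifold of the corresponding space for $\SL(V)$, and it contains the lifted basic set.
The hyperbolic splitting restricts to it, because $G/L$ is open in the product $G/P\times G/\bar P$.
\end{proof}

We fix such a form $\chi$.
If $q\in\tilde K$ and $\psi^Tq=\ga q$ with $T>0$, then $q$ lies over the pair of attracting and repelling fixed points of $\ga$, and $T=\chi(\la(\ga))$.
In this way the closed orbits in $K$, iterates included, correspond bijectively to the conjugacy classes $[\ga]\ne1$ of $\Ga$.
Prime orbits correspond to primitive classes.
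The linearized Poincar\'e map is conjugate to $P_\ga^{-1}$, which has the same eigenvalues as $P_\ga$.

\begin{theorem}[Bowen, Manning]\label{thmBowen}
Let $K$ be a basic set of a smooth flow which is not a single orbit.
There are finitely many two-sided subshifts of finite type $Y_j$ with positive continuous roof functions, signs $\eps_j=\pm1$, and continuous maps from the suspensions of the $Y_j$ to $K$ which commute with the flows, with the following property.
For every $T>0$, the number of closed orbits in $K$ of least period $T$ equals $\sum_j\eps_jN_j(T)$, where $N_j(T)$ is the corresponding number for the suspension of $Y_j$.
\end{theorem}

\begin{proof}
See \cite{Bow} or \cite[Chapter 9]{PP}.
\end{proof}

Let $E$ be a complex vector bundle near a basic set $K$, with a lift of the flow to $E$, and let ${\bf X}$ be the resulting derivative of sections along the flow.
The resolvent $({\bf X}+t)^{-1}$, cut off to a suitable neighbourhood of $K$, extends meromorphically from $\Re t\gg0$ to $\C$, see \cite{DG1} and \cite{DG2}.
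Its poles are the \emph{Pollicott-Ruelle resonances} of ${\bf X}$.

\begin{theorem}[Dyatlov, Guillarmou]\label{thmDG}
For a closed orbit $c$ in $K$ let $T_c$ be its period, $T_c^\sharp$ its least period, $P_c$ its linearized Poincar\'e map and $\alpha_c$ the parallel transport of $E$ around $c$.
The function
$$
\sum_c\frac{T_c^\sharp\,\tr\alpha_c}{|\det(1-P_c)|}\,e^{-tT_c},\qquad\Re t\gg0,
$$
extends meromorphically to $\C$.
Its poles are exactly the resonances of ${\bf X}$.
They are simple and their residues are positive integers, namely the multiplicities of the resonances.
\end{theorem}

\begin{proof}
This is \cite[Theorem 4]{DG1}, which applies to basic sets by \cite{DG2}.
\end{proof}

For $s\in\a_\C^*$, the dual of the representation $\tau\otimes e^{-s\circ H}$ defines a homogeneous vector bundle on $G/L$.
We pull it back to $\Omega$, where the flow lifts to it canonically.
We then tensor with the dual of $\om$ and divide by $\Ga$.
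Let ${\bf X}_s$ be the derivative along the flow on the resulting bundle.
The parallel transport around the orbit $[\ga]$ has trace $\tr\om(\ga)\tr\tau(l_\ga)e^{-s(\la(\ga))}$.

\begin{definition}
The \emph{resonance spectrum} $\CS=\CS_{\om,\tau}$ of $\Ga$ is the set of all $s\in\a^*_\C$ such that zero is a resonance of ${\bf X}_s$.
\end{definition}

The sign and the origin of the parameter $s$ are a matter of convention.
Another choice reflects or translates $\CS$, and changes the formulas below accordingly.

\section{The zeta function}\label{sec2}

For $s\in\a_\C^*$ we put, wherever the series converges absolutely,
$$
Z(s)=\exp\left(-\sum_{[\ga]\ne1}\frac{w(\ga)}{m(\ga)}\,e^{-s(\la(\ga))}\right).
$$
We will integrate over an unbounded family of lines in $\a_\C^*$.
So we need to control $Z$ uniformly on all of them, and this is what part (b) of the next theorem provides.

\begin{theorem}\label{thmzeta}
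\begin{enumerate}[\rm (a)]
\item For each $R$ there are only finitely many classes $[\ga]$ with $|\la(\ga)|\le R$.
The forms $\rho/|\rho|$ and $\chi/|\chi|$ are admissible.
\item There are entire functions $Z_+$ and $Z_-$ on $\a_\C^*$ and a constant $C$ such that
$$
|Z_\pm(s)|\le\exp\left(C(1+|s|)^{2n+1}\right),
$$
and such that for each admissible $\ph$ there is $T>0$ with the following property.
In the region $\Re t\ge T(1+|x|)$ the series defining $Z$ converges absolutely, and one has $|Z_\pm|\ge 1/e$ and $Z=Z_+/Z_-$.
\item The function $Z$ extends to an entire function on $\a_\C^*$ with zero set $\CS$.
In particular, $\CS$ does not depend on $\chi$.
\end{enumerate}
\end{theorem}

The proof rests on a description of the conjugacy classes by finitely many holomorphic contractions.
In a directed graph, a \emph{closed path} of length $k$ is a sequence ${\bf e}=(e_1,\dots,e_k)$ of consecutive edges which returns to its initial vertex.

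\begin{lemma}\label{lemcode}
There are finitely many finite directed graphs $\CG_j$, signs $\eps_j$, constants $0<\theta<1$ and $c>0$, and the following data.
Each vertex $v$ carries an element $b_v\in G$ and an open ball $B_v\subset\bar\n_\C$ around zero for some hermitian norm.
Each edge $e$ carries an element $g_e\in\Ga$.
These have the following properties.
\begin{enumerate}[\rm (a)]
\item If $e$ is an edge from $v$ to $v'$, then for real $X\in B_{v'}$ one has
$$
b_v^{-1}g_eb_{v'}\exp(X)\in\exp(\Phi_e(X))\,l_e(X)\,N
$$
with $\Phi_e(X)\in\bar\n$ and $l_e(X)\in L$.
The maps $\Phi_e$, $H\circ l_e$ and $\tau\circ l_e$ extend holomorphically to a neighbourhood of the closure of $B_{v'}$, and $\Phi_e(B_{v'})\subset\theta B_v$.
\item For a closed path ${\bf e}$ of length $k$, the element $\ga_{\bf e}=g_{e_1}\cdots g_{e_k}$ is nontrivial.
One has $\chi(\la(\ga_{\bf e}))\ge ck$, and the eigenvalues of $D_{\ga_{\bf e}}$ have absolute value at most $e^{-ck}$.
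\item For every class $[\ga]\ne1$,
$$
\sum_j\eps_j\sum_{k\ge1}\frac1k\,\#\{\text{closed paths ${\bf e}$ of length $k$ in $\CG_j$}:\ga_{\bf e}\in[\ga]\}=\frac1{m(\ga)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We first make a smooth time change of the flow, after which the periods of any two distinct prime orbits in $K$ have irrational ratio.
This is possible by Baire's theorem.
Indeed, the new periods are the integrals of a positive smooth function over the old orbits, and each of the countably many relations to be avoided defines a proper closed hyperplane of functions.
The set $K$ remains a basic set, and we apply Theorem \ref{thmBowen} to the new flow.

Let $o$ be a prime orbit in $K$, of new period $T_o$, and let $d\ge 1$.
A prime orbit of a suspension has period $dT_o$ if and only if it covers $o$ with degree $d$.
Denoting by $N_j(o,d)$ the number of such orbits for $Y_j$, we get
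\begin{equation}\label{eqManning}
\sum_j\eps_jN_j(o,d)=\begin{cases}1&d=1,\\0&d>1.\end{cases}
\end{equation}
We now return to the original time.

Fix $Y=Y_j$ and write $\sigma$ for the shift.
As $Y$ is compact and totally disconnected, the map $Y\to K$ has a continuous lift $\iota:Y\to\tilde K$, and $\iota$ in turn has a continuous lift $b:Y\to G$.
There are a positive continuous function $R$ on $Y$ and a locally constant map $g:Y\to\Ga$ with
$$
\psi^{R(u)}\iota(u)=g(u)\,\iota(\sigma u).
$$
Put $g_k(u)=g(u)g(\sigma u)\cdots g(\sigma^{k-1}u)$ and $R_k(u)=\sum_{i<k}R(\sigma^iu)$.
Then
\begin{equation}\label{eqcocycle}
\psi^{R_k(u)}\iota(u)=g_k(u)\,\iota(\sigma^ku).
\end{equation}
The element $h(u)=b(u)^{-1}g(u)b(\sigma u)$ lies in $L$.
Let $A(u)=\Ad(h(u))\mid\bar\n$.

The product $A(u)\cdots A(\sigma^{k-1}u)$ is the derivative of $g_k(u)$ at the point $b(\sigma^ku)P$ of $G/P$, written in the frames given by $b$.
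By \eqref{eqcocycle} and the last assertion of Theorem \ref{thmflow}, it is also the derivative of the backward flow $\psi^{-R_k(u)}$ on the unstable bundle of $K$, in frames which range over a compact set.
So there are $C,c>0$ with
\begin{equation}\label{eqcontr}
\|A(u)\cdots A(\sigma^{k-1}u)\|\le Ce^{-ck}.
\end{equation}
We may assume $R\ge c$.
The formula
$$
\|X\|_u^2=\sum_{k\ge0}e^{ck}\,|A(\sigma^{-k}u)\cdots A(\sigma^{-1}u)X|^2
$$
defines hermitian norms on $\bar\n_\C$ which depend continuously on $u$.
They satisfy $\|X\|^2_{\sigma u}=|X|^2+e^c\|A(u)X\|_u^2$, and hence $\|A(u)X\|_u\le e^{-c/2}\|X\|_{\sigma u}$.

For $(h,X)$ near $h(Y)\times\{0\}$ in $G\times\bar\n$, the element $h\exp X$ lies in the open cell $\bar NLN$.
So we can write
$$
h\exp X\in\exp(\Phi(h,X))\,l(h,X)\,N.
$$
The maps $\Phi$, $H\circ l$ and $\tau\circ l$ are real analytic.
By compactness, for $h$ near $h(Y)$ they extend holomorphically in $X$ to a fixed neighbourhood of zero in $\bar\n_\C$, and the extensions are continuous in $h$.
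We have $\Phi(h(u),X)=A(u)X$.
We fix $\delta>0$ so small that all balls $\{\|X\|_u\le2\delta\}$ lie in this neighbourhood, and we fix $\theta$ with $e^{-c/2}<\theta<1$.

Now we replace the map $b$ and the family of norms by locally constant ones which are uniformly close to them.
If the approximation is good enough, then the new map $\Phi(b(u)^{-1}g(u)b(\sigma u),\cdot)$ sends the $\delta$-ball at $\sigma u$ into the $\theta\delta$-ball at $u$.
Passing to a higher block presentation, we may assume that $Y$ is the space of two-sided infinite paths in a finite graph $\CG_j$, that $g(u)$ only depends on the edge $u_0$, and that $b(u)$ and $\|\cdot\|_u$ only depend on its initial vertex.
This gives the data and proves (a).

A closed path ${\bf e}$ of length $k$ is a point $u$ with $\sigma^ku=u$.
By \eqref{eqcocycle}, it gives a closed orbit in $K$ of period $R_k(u)\ge ck$ which corresponds to the class of $\ga_{\bf e}=g_k(u)$.
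Together with \eqref{eqcontr}, applied to the multiples of $k$, this proves (b).

Finally, let $\ga=\ga_0^m$ and let $o$ be the prime orbit of $\ga_0$.
Consider a periodic orbit of $Y_j$ of least period $k_0$ which covers $o$ with degree $d$.
If $d$ divides $m$, it gives $k_0$ closed paths of length $k_0m/d$ with $\ga_{\bf e}\in[\ga]$.
Otherwise it gives none.
So the left side of (c) is $\sum_{d|m}\frac dm\sum_j\eps_jN_j(o,d)$, which is $1/m$ by \eqref{eqManning}.
\end{proof}

\begin{proof}[Proof of the theorem]
Let ${\bf e}$ be a closed path of length $k$ at the vertex $v$, and put $\ga=\ga_{\bf e}$.
The map $\Phi_{\bf e}=\Phi_{e_1}\circ\dots\circ\Phi_{e_k}$ sends $B_v$ into a relatively compact subset of itself.
It therefore has a unique fixed point $X_k$, which is attracting and is the limit of the iterates of zero.
In particular, $X_k$ is real.
Put $X_{i-1}=\Phi_{e_i}(X_i)$.
Part (a) of the lemma gives
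$$
(b_v\exp X_k)^{-1}\,\ga\,(b_v\exp X_k)\in l_{e_1}(X_1)\cdots l_{e_k}(X_k)\,N.
$$
The point $b_v\exp(X_k)P$ is an attracting fixed point of $\ga$, so it is $\xi(\ga^+)$.
Hence the left side is conjugate to $l_\ga$ in $P$.
Projecting to $L$, we find that
\begin{equation}\label{eqLevi}
l_{e_1}(X_1)\cdots l_{e_k}(X_k)\quad\text{is conjugate to $l_\ga$ in $L$.}
\end{equation}
Also, the derivative of $\Phi_{\bf e}$ at $X_k$ is conjugate to $D_\ga$.

By \eqref{eqLevi} we have $|\la(\ga)|\le Ck$.
By part (b) of the lemma, both $\chi(\la(\ga))$ and $2\rho(\la(\ga))=-\log|\det D_\ga|$ are at least $ck$.
By part (c), every class $[\ga]\ne1$ comes from a closed path.
This proves assertion (a).

To prove (b), let $\CH_j$ be the direct sum, over the vertices $v$ of $\CG_j$, of the spaces of square integrable holomorphic functions on $B_v\times B_v$ with values in the row vectors of length $\dim(\om\otimes\tau)$.
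We take two copies of the ball in order to produce the square in \eqref{eqdet}.
Define an operator $\CL_{j,s}$ on $\CH_j$ by
$$
(\CL_{j,s}F)_{v'}(X,X')=\sum_{e:v\to v'}F_v\big(\Phi_e(X),\Phi_e(X')\big)\,M_{e,s}(X),
$$
where
$$
M_{e,s}(X)=e^{-(s+2\rho)(H(l_e(X)))}\ \om(g_e)\otimes\tau(l_e(X)).
$$

Choose $\theta<\theta_1<1$.
The operator $\CL_{j,s}$ is the restriction $J$ to the domains $\theta_1(B_v\times B_v)$, followed by an operator which is entire in $s$ and has norm at most $Ce^{C|s|}$.
Homogeneous polynomials of different degrees are orthogonal on all these domains, and $J$ multiplies the norm of one of degree $d$ by $\theta_1^{d+2n}$.
The polynomials of degree at most $d$ form a space of dimension $O((1+d)^{2n})$.
So the $i$-th singular value of $\CL_{j,s}$ is at most $C\exp(C|s|-c_1i^{1/2n})$ for some $c_1>0$.
Thus $\CL_{j,s}$ is an entire family of trace class operators, and Weyl's inequality gives
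$$
|\det(1-\CL_{j,s})|\le\prod_{i\ge1}\left(1+Ce^{C|s|-c_1i^{1/2n}}\right)\le\exp\left(C'(1+|s|)^{2n+1}\right).
$$
For the last step, note that the factors with $c_1i^{1/2n}\ge 2C|s|$ have a bounded product.
There are $O((1+|s|)^{2n})$ other factors, each of size $e^{O(1+|s|)}$.
We set
$$
Z_\pm(s)=\prod_{j:\ \eps_j=\pm1}\det(1-\CL_{j,s}).
$$

Let $\Psi$ be a holomorphic map of one of our domains into a relatively compact subset of itself, with fixed point $p$.
Then an operator of the form $F\mapsto (F\circ\Psi)M$ has trace $\tr M(p)/\det(1-\Psi'(p))$, see \cite{Rue} and \cite{BJ}.
We apply this to $\Psi=\Phi_{\bf e}\times\Phi_{\bf e}$.
Using \eqref{eqLevi} and \eqref{eqdet}, we get
$$
\tr\CL_{j,s}^k=\sum_{\bf e}w(\ga_{\bf e})\,e^{-s(\la(\ga_{\bf e}))},
$$
where the sum runs over the closed paths of length $k$ in $\CG_j$.
The number of these paths and the numbers $|w(\ga_{\bf e})|$ are at most $C^k$.
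If $\ph$ is admissible and $\Re t\ge0$, then
$$
\Re s(\la(\ga_{\bf e}))\ge (c_2\Re t-C|x|)\,k
$$
for some $c_2>0$.
So for large $T$ and $\Re t\ge T(1+|x|)$, the sum of $|w(\ga_{\bf e})e^{-s(\la(\ga_{\bf e}))}|$ over all $j$ and all closed paths of length $k$ is at most $2^{-k}$.
In this region we therefore have
$$
\det(1-\CL_{j,s})=\exp\left(-\sum_{k\ge1}\frac1k\tr\CL_{j,s}^k\right)
$$
and $|Z_\pm|\ge1/e$.
Part (c) of the lemma now shows that the series for $Z$ converges absolutely and that $Z=Z_+/Z_-$.
This proves (b).

For (c), fix $s$.
As $\chi/|\chi|$ is admissible, for $\Re t\gg0$ we have $Z_-(s+t\chi)\ne0$ and
$$
\frac d{dt}\log Z(s+t\chi)=\sum_{[\ga]\ne1}\chi(\la(\ga_0))\,w(\ga)\,e^{-s(\la(\ga))}e^{-t\chi(\la(\ga))}.
$$
This is the function of Theorem \ref{thmDG} for ${\bf X}_s$.
So $t\mapsto Z(s+t\chi)$ extends to an entire function whose zeros are the resonances of ${\bf X}_s$.

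Suppose that the meromorphic function $Z_+/Z_-$ has a nonempty polar divisor.
Then we can choose $s$ on this divisor and off the divisor of zeros.
It follows that $|Z(s+t\chi)|\to\infty$ as $t\to0$, which is impossible.
Hence $Z$ is entire, and $Z(s)=0$ if and only if $s\in\CS$.
\end{proof}

\section{The trace formula}\label{sec3}

Fix an admissible form $\ph$ and use the coordinates \eqref{eqcoord}.
For $z\in W_\C$ let $\CS(z)$ be the set of zeros of $t\mapsto Z(z+t\ph)$, each repeated according to its order.
By Theorem \ref{thmzeta}, it is a discrete subset of the half plane
$$
\Re t<T_x,\qquad T_x=T(1+|x|).
$$

\begin{definition}
For $x\in W$, the \emph{slice} $\CS_{\ph,x}$ is the set of all $s\in\CS$ with $\Re s\in x+\R\ph$.
The \emph{spectral measure} $\mu_{\ph,x}$ on it is given by
$$
\int F\,d\mu_{\ph,x}=\frac1{(2\pi)^{r-1}}\int_W\ \sum_{t\in\CS(x+iy)}F(x+iy+t\ph)\,dy.
$$
\end{definition}

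If $F$ is continuous and of compact support, then so is the inner sum as a function of $y$, by Hurwitz's theorem.
So $\mu_{\ph,x}$ is a positive Radon measure.
The choice $\ph=\rho/|\rho|$, $x=0$ is available for every $\Ga$ and gives a canonical measure.
For $r=1$ it is the counting measure of the resonances.

Let $\a_\ph$ be the open half space $\{\ph>0\}$ in $\a$.
For $f\in C_c^\infty(\a_\ph)$ put
$$
\hat f(s)=\int_\a f(a)\,e^{s(a)}\,da,
$$
and use the same notation for functions on $(0,\infty)$.
A locally finite complex measure $\nu$ on $\a_\C^*$ is called \emph{tempered} if $(1+|s|)^{-N}$ is $|\nu|$-integrable for some $N$.

\begin{theorem}[Trace formula]\label{thmtrace}
Let $\ph$ be admissible and $x\in W$.
\begin{enumerate}[\rm (a)]
\item There is a constant $C$, independent of $x$, such that for $R\ge1$,
$$
\mu_{\ph,x}\{|s|\le R\}\le CR^{2n+r}.
$$
\item For every $f\in C_c^\infty(\a_\ph)$ one has
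$$
\sum_{[\ga]\ne1}\ph(\la(\ga_0))\,\frac{\tr\om(\ga)\,\tr\tau(l_\ga)}{|\det(1-P_\ga)|}\,f(\la(\ga))=\int_\CS\hat f(s)\,d\mu_{\ph,x}(s).
$$
The sum is finite and the integral converges absolutely.
\item The measure $\mu_{\ph,x}$ is the only tempered complex measure on $\CS_{\ph,x}$ for which {\rm (b)} holds.
\end{enumerate}
\end{theorem}

We first treat a single line.

\begin{lemma}\label{lemline}
Let $z\in W_\C$.
The number of $t\in\CS(z)$ with $|t|\le R$ is at most $C(1+|z|+R)^{2n+1}$, where $C$ does not depend on $z$.
For $h\in C_c^\infty(0,\infty)$ one has
$$
\sum_{[\ga]\ne1}\ph(\la(\ga_0))\,w(\ga)\,e^{-z(\la(\ga))}\,h\big(\ph(\la(\ga))\big)=\sum_{t\in\CS(z)}\hat h(t).
$$
\end{lemma}

\begin{proof}
As $Z_+=ZZ_-$, it is enough to count the zeros of $t\mapsto Z_+(z+t\ph)$.
This function has absolute value at least $1/e$ at $t=T_x$.
So the first claim follows from Theorem \ref{thmzeta} (b) and Jensen's formula on the disc of radius $2(R+T_x)$ around $T_x$.

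Write $t_1,t_2,\dots$ for the elements of $\CS(z)$.
Put $u_\ga=\ph(\la(\ga))$ and $c_\ga=\ph(\la(\ga_0))w(\ga)e^{-z(\la(\ga))}$.
For $\Re t>T_x$, the logarithmic derivative of $t\mapsto Z(z+t\ph)$ is $\sum c_\ga e^{-tu_\ga}$.
Let $N=2n+2$.
We apply Hadamard's factorization to the restrictions of $Z_+$ and $Z_-$ to the line, and we differentiate the logarithmic derivative $N$ times.
This removes all polynomial terms and gives
\begin{equation}\label{eqHad}
\sum_{[\ga]\ne1}c_\ga u_\ga^Ne^{-tu_\ga}=\sum_j\frac{N!}{(t-t_j)^{N+1}}.
\end{equation}

Let $g(u)=h(u)/u^N$.
We multiply \eqref{eqHad} by $\hat g(t)/2\pi i$ and integrate over the line $\Re t=T_x+1$.
On this line the left side converges uniformly.
We also have $1+|t_j|\le2(1+|t|)|t-t_j|$ there, so the sum of the absolute values on the right side is $O((1+|t|)^{N+1})$.
The function $\hat g$ decreases rapidly in the half plane $\Re t\le T_x+1$.
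Hence both sides may be integrated term by term.

By Fourier inversion, the term of $[\ga]$ gives $c_\ga u_\ga^Ng(u_\ga)=c_\ga h(u_\ga)$.
By the residue theorem in the half plane, the term of $t_j$ gives $\hat g^{(N)}(t_j)=\hat h(t_j)$.
\end{proof}

\begin{proof}[Proof of the theorem]
(a) If $|s|\le R$, then $|z|\le R$ and $|t|\le R$.
So the claim follows by integrating the bound of the lemma over $|y|\le R$.

(b) Integration by parts gives, for each $N$,
$$
|\hat f(s)|\le C_N(1+|s|)^{-N}\sup_{a\in\operatorname{supp}f}e^{\Re s(a)}.
$$
For $s\in\CS_{\ph,x}$ and $a\in\a_\ph$ we have $\Re s(a)\le x(a)+T_x\ph(a)$.
With (a) it follows that
\begin{equation}\label{eqabs}
\int|\hat f|\,d\mu_{\ph,x}\le Ce^{C|x|},
\end{equation}
where $C$ depends on $f$ but not on $x$.

Let $a_1\in\a$ be the unit vector with $\ph(a_1)=1$.
The elements of $W$ vanish on $a_1$, and $W$ is the dual space of $\ker\ph$.
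For $z=x+iy$ put
$$
h_z(u)=\int_{\ker\ph}f(ua_1+b)\,e^{z(b)}\,db.
$$
These functions are supported in a fixed compact subset of $(0,\infty)$, and $\hat h_z(t)=\hat f(z+t\ph)$.
The lemma gives
$$
\sum_{[\ga]\ne1}\ph(\la(\ga_0))\,w(\ga)\,e^{-z(\la(\ga))}h_z\big(\ph(\la(\ga))\big)=\sum_{t\in\CS(z)}\hat f(z+t\ph).
$$
By Theorem \ref{thmzeta} (a) and the admissibility of $\ph$, the left side only involves a finite set of classes, which does not depend on $y$.
Fourier inversion on $\ker\ph$ shows that for each $a\in\a$,
$$
\frac1{(2\pi)^{r-1}}\int_We^{-(x+iy)(a)}\,h_{x+iy}(\ph(a))\,dy=f(a).
$$
So we obtain (b) by integrating over $y$.

(c) Let $\nu$ be a tempered measure on $\CS_{\ph,x}$ with $\int\hat f\,d\nu=0$ for all $f$.
We have to show that $\nu=0$.
Choose $N$ such that $(1+|s|)^{-N}|\nu|$ is a finite measure.
Taking $f(ua_1+b)=h(u)k(b)e^{-x(b)}$, we get
\begin{equation}\label{equnique}
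\int\hat h(t)\,\hat k(iy)\,d\nu=0
\end{equation}
for all $h\in C_c^\infty(0,\infty)$ and $k\in C_c^\infty(\ker\ph)$.

Let $q>T_x$ be rational.
Let $\eta$ be a smooth function which is $0$ for $u\le1$ and $1$ for $u\ge2$, and put
$$
h_j(u)=u^Ne^{-qu}\big(\eta(ju)-\eta(u/j)\big).
$$
The derivatives of $h_j$ of order at most $N$ are bounded in $L^1(e^{T_xu}du)$, uniformly in $j$.
So for $\Re t\le T_x$ the functions $\hat h_j(t)$ are bounded by $C(1+|t|)^{-N}$, and they converge to $N!(q-t)^{-N-1}$.
By dominated convergence, \eqref{equnique} holds with $(q-t)^{-N-1}$ in place of $\hat h(t)$.
The functions $y\mapsto\hat k(iy)$ are dense in the Schwartz space of $W$.
Hence the image of the measure $(q-t)^{-N-1}\nu$ under $s\mapsto y$, which is tempered, is zero.

Let $\beta$ be the image of $(1+|s|)^{-N}|\nu|$ under $s\mapsto y$, and disintegrate $\nu=\int\nu_y\,d\beta(y)$.
For almost every $y$, we may view $\nu_y$ as a measure on the discrete set $\CS(x+iy)$ for which $(1+|t|)^{-N}$ is integrable.
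Then
$$
q\mapsto\sum_t\frac{\nu_y(\{t\})}{(q-t)^{N+1}},
$$
summed over the distinct points of that set, is a meromorphic function on $\C$.
We have shown that for almost every $y$ it vanishes at all rational $q>T_x$.
It then vanishes identically, so it has no poles, and $\nu_y=0$.
\end{proof}

For $r\ge2$, the slices belonging to different $x$ are disjoint.
So a uniqueness statement has to prescribe the slice, as (c) does.
We next pass to a measure which is spread over the whole spectrum.

Let $\vol$ be the $(2r-2)$-dimensional Riemannian volume of the hypersurface $\CS$, each irreducible component being counted with the order to which $Z$ vanishes on it.
At a smooth point $s$ of $\CS$, let $\vartheta(s)$ be the angle between $\ph$ and the complex normal line.
Write $x(s)$ for the component of $\Re s$ in $W$.

\begin{corollary}\label{corvol}
\begin{enumerate}[\rm (a)]
\item The formula of Theorem \ref{thmtrace} {\rm (b)} holds, with an absolutely convergent integral, for the measure
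$$
d\mu_\ph(s)=\frac1{(2\pi)^{r-1}}\,e^{-\pi|x(s)|^2}\cos^2\vartheta(s)\ d\vol(s).
$$
This measure has the same null sets as $\vol$.
\item Let $r\ge2$.
If the left side of the trace formula is nonzero for some $f\in C_c^\infty(\a_\ph)$, then $\int_\CS|\hat f|\,d\vol=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
At a smooth point of $\CS$, the projection $s\mapsto z$ to $W_\C$ has real Jacobian $\cos^2\vartheta(s)$.
The projection has discrete fibres, so this Jacobian does not vanish identically on any component, and its zeros form a null set.
For almost every $z$, the line $z+\C\ph$ meets $\CS$ only in smooth points and transversally.
For measurable $F\ge0$, the area formula therefore gives
\begin{equation}\label{eqarea}
\int_\CS F\cos^2\vartheta\,d\vol=(2\pi)^{r-1}\int_W\left(\int F\,d\mu_{\ph,x}\right)dx.
\end{equation}
It follows that $\mu_\ph=\int_W\mu_{\ph,x}\,e^{-\pi|x|^2}dx$.
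The Gaussian has integral one, so (a) follows from the trace formula and \eqref{eqabs}.

For (b), take $F=|\hat f|$ in \eqref{eqarea}.
By the trace formula, the inner integral is bounded below by a positive number which does not depend on $x$.
As $W\ne0$, the right side is infinite.
\end{proof}

An alternating sum removes the determinant from the formula.
Let $o(l)$ be the sign of $\det(\Ad(l)\mid\n)$.
Write $\mu^k_{\ph,x}$ for the spectral measure which belongs to $\om$ and $\tau_k=o\otimes\bigwedge^k(\n\oplus\bar\n)_\C$.

\begin{corollary}[Lefschetz formula]
As distributions on $\a_\ph$,
$$
\sum_{[\ga]\ne1}\ph(\la(\ga_0))\,\tr\om(\ga)\,\delta(a-\la(\ga))=\sum_{k=0}^{2n}(-1)^{n+k}\int e^{s(a)}\,d\mu^k_{\ph,x}(s).
$$
\end{corollary}

\begin{proof}
We have $\det(1-P_\ga)=(-1)^n\det(1-D_\ga)^2/\det D_\ga$, and the sign of $\det D_\ga$ is $o(l_\ga)$.
Hence $\sum_k(-1)^{n+k}\tr\tau_k(l_\ga)=|\det(1-P_\ga)|$.
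\end{proof}

{\bf Remark:}
The factor $\ph(\la(\ga_0))$ takes the place of the least period in Guillemin's formula.
The vectors $\la(\ga_0)$ and $\la(\ga)$ lie on the same ray.
So one can replace this factor by $|\la(\ga_0)|$, or by $1/m(\ga)$, on multiplying both sides by the smooth function $|a|/\ph(a)$, or by $1/\ph(a)$.

\section{$\SL_3$}\label{sec4}

Let $G=\SL_3(\R)$ and let $P$ be the group of upper triangular matrices.
Take $\om$ and $\tau$ to be trivial.
We identify $\a$ with the plane $a_1+a_2+a_3=0$ and rescale the Killing form to the standard inner product, which does not affect the proofs.
The form $\ph=\rho/|\rho|$ and a unit vector $\ph'$ of $W$ are
$$
\ph(a)=\frac{a_1-a_3}{\sqrt2},\qquad\ph'(a)=\frac{a_1-2a_2+a_3}{\sqrt6}.
$$
If $\ga$ has the eigenvalues $x_1,x_2,x_3$, then $|\det(1-P_\ga)|=\prod_{i\ne j}|1-x_i/x_j|$.
This is the discriminant $\Delta(\ga)$ of the characteristic polynomial of $\ga$.
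The spectrum is a complex curve in $\C^2$, and the trace formula for the canonical measure becomes
$$
\sum_{[\ga]\ne1}\frac{\ph(\la(\ga_0))}{\Delta(\ga)}\,f(\la(\ga))=\frac1{2\pi}\int_\R\ \sum_{t:\ Z(iy\ph'+t\ph)=0}\hat f(iy\ph'+t\ph)\,dy.
$$
It applies in particular to every Hitchin representation into $\SL_3(\R)$.

Suppose now that $\Ga$ is a cocompact lattice in the identity component of $\operatorname{SO}(2,1)$.
Then $\la(\ga)=(\ell,0,-\ell)$, where $\ell$ is the length of the closed geodesic of $\ga$.
With $q=e^{-\ell}$ we have
$$
w(\ga)=\frac{q^4}{(1-q)^4(1-q^2)^2}.
$$
Define integers $c_k$ by $\sum c_kq^k=(1-q)^{-3}(1-q^2)^{-2}$, and let $Z_S$ be the Selberg zeta function of the surface.
Comparing logarithms gives
$$
Z(z+t\ph)=\prod_{k\ge0}Z_S\big(\sqrt2\,t+4+k\big)^{c_k}.
$$
So in this case the spectrum is a union of parallel lines.
The integral over $y$ produces a delta distribution transversal to the ray which contains all $\la(\ga)$, and what remains is a trace formula in one variable.

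\section{The number of resonances}\label{sec5}

Theorem \ref{thmtrace} (a) bounds the number of resonances from above.
The singularities of the geometric side force a lower bound, even within a bounded distance of the imaginary subspace.
For $r=1$, arguments of this kind are due to Guillop\'e and Zworski \cite{GZ} and to Jin and Zworski \cite{JZ}.

\begin{theorem}
Let $\om$ and $\tau$ be trivial, let $\ph$ be admissible and let $x\in W$.
For every $\eps>0$ there is $A>0$ such that for all sufficiently large $R$,
$$
\mu_{\ph,x}\{s:\ |s|\le R,\ \Re t\ge-A\}\ge R^{r-\eps}.
$$
\end{theorem}

\begin{proof}
Write $\mu=\mu_{\ph,x}$.
Fix a primitive element $\ga_0$ and put $a_0=\la(\ga_0)$.
Let $F\ge0$ be a smooth function on $\a$ which is supported in the unit ball and has $F(0)=1$.
For $0<\eta<1$ and large $R$ put
$$
\delta=R^{\eta-1},\qquad k=\lceil\eta\log R\rceil,\qquad f(a)=F\left(\frac{a-ka_0}\delta\right).
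$$
On the support of $f$ we have $\ph(a)\ge k\ph(a_0)/2$ and $|a|\le2k|a_0|$.
Below, $B$ denotes a sufficiently large constant which does not depend on $\eta$, $A$ or $R$.

All terms on the geometric side of the trace formula are non-negative.
By \eqref{eqdet}, the term of $\ga_0^k$ is at least $4^{-n}\ph(a_0)e^{-2k\rho(a_0)}$.
So for some $c>0$,
$$
\int|\hat f|\,d\mu\ge cR^{-B\eta}.
$$
On the other hand, for $s\in\CS_{\ph,x}$ and every $N$ we have
$$
|\hat f(s)|\le C_N\,\delta^r(1+\delta|s|)^{-N}R^{B\eta}.
$$
If $\Re t<-A$, the right side can be multiplied by $R^{-A\eta\ph(a_0)/2}$.

By Theorem \ref{thmtrace} (a), the region $|s|>R$ contributes $O(R^{B\eta+2n+r-\eta N})$ to the integral, provided $N>2n+r$.
The region $|s|\le R$, $\Re t<-A$ contributes $O(R^{B\eta+2n+r-A\eta\ph(a_0)/2})$.
Given $\eta$, we choose $N$ and $A$ so large that both contributions are $o(R^{-B\eta})$.
The remaining region must then have measure at least
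$$
c'\delta^{-r}R^{-2B\eta}=c'R^{r-(r+2B)\eta}
$$
for some $c'>0$.
The theorem follows on taking $(r+2B)\eta<\eps$.
\end{proof}

\end{document}
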